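\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{Hamilton cycles in Kneser graphs in linear time per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kneser graph $K(n,k)$, $n\geq 2k+1$, joins two $k$-element subsets of an $n$-element set whenever they are disjoint.
Merino, M\"utze and Namrata proved that all Kneser graphs except the Petersen graph are Hamiltonian, and they asked whether a Hamilton cycle can be generated in time polynomial in $n$ and $k$ per vertex.
We construct a Hamilton cycle on which the two neighbors of any given vertex can be computed in time $\cO(n)$, and we do the same for all generalized Johnson graphs.
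For the odd graphs $K(2k+1,k)$ we achieve constant time per vertex with linear memory, which answers a question of M\"utze, Nummenpalo and Walczak.
The construction also gives a short, self-contained proof that Kneser graphs are Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 1$ and $n\geq 2k+1$.
The vertices of the \emph{Kneser graph} $K(n,k)$ are the $k$-element subsets of an $n$-element set, and two of them are adjacent if they are disjoint.
The sparsest of these graphs, $K(2k+1,k)$, are called \emph{odd graphs}.
For five decades, Kneser graphs were a main test case for Lov\'asz' conjecture on Hamilton cycles in vertex-transitive graphs.
Chen~\cite{Che} proved that they are Hamiltonian for $n\geq 2.62k+1$.
M\"utze, Nummenpalo and Walczak~\cite{MNW} settled the odd graphs, and a construction of Johnson~\cite{Joh} then covers $n=2k+2$.
Merino, M\"utze and Namrata~\cite{MMN} settled all cases $n\geq 2k+3$.
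The only exception is the Petersen graph $K(5,2)$.
More recently, Brada\v{c} and Janzer~\cite{BJ} obtained robust versions of Hamiltonicity for Kneser graphs that are not too sparse.

A Hamilton cycle in $K(n,k)$ is a Gray code for combinations, and one wants to generate it without building the exponentially large graph.
The algorithm that results from~\cite{MMN} is polynomial only in $\binom{n}{k}$, and that paper asks for one that takes time polynomial in $n$ and $k$ per vertex.
M\"utze and Namrata~\cite{MN} achieved time $\cO(n)$ per vertex for Schrijver graphs and the other $s$-stable Kneser graphs with $s\geq 2$.
They noted that no polynomial bound was known for Kneser graphs themselves.
We solve this problem with the same linear bound.

\begin{theorem}\label{thm:kneser}
For all $k\geq 1$ and $n\geq 2k+1$ with $(n,k)\neq(5,2)$, the graph $K(n,k)$ has a Hamilton cycle on which the two neighbors of any given vertex can be computed in time $\cO(n)$.
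\end{theorem}

The cycle can thus be generated from any starting vertex with delay $\cO(n)$ and memory $\cO(n)$.
All our algorithms are deterministic, and all bounds are worst-case bounds for a random access machine with words of $\Theta(\log n)$ bits.
Consecutive vertices differ in $2k$ elements, so for $n=\cO(k)$ no algorithm that updates the characteristic vector can be asymptotically faster.

In an odd graph, a step is already determined by the single element that lies in neither of the two sets.
It was asked in~\cite{MNW} whether this element can be produced in constant time, using memory $\cO(k)$.
The answer is yes.

\begin{theorem}\label{thm:odd}
For $k\geq 3$, a Hamilton cycle in $K(2k+1,k)$ can be traversed in time $\cO(1)$ per step, where each step reports the element missing from both the old and the new vertex.
The memory and the initialization time are $\cO(k)$.
\end{theorem}

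The \emph{generalized Johnson graph} $J(n,k,s)$ has the same vertices as $K(n,k)$, and two sets are adjacent if they share exactly $s$ elements.
These graphs were also shown to be Hamiltonian in~\cite{MMN}.

\begin{theorem}\label{thm:johnson}
Let $0\leq s<k$ and $n\geq 2k-s$, with $n>2k$ if $s=0$.
Unless $(n,k,s)$ is $(5,2,0)$ or $(5,3,1)$, the graph $J(n,k,s)$ has a Hamilton cycle on which the two neighbors of any given vertex can be computed in time $\cO(n)$.
\end{theorem}

For $n\geq 2k+2$ we start from the cycle factor of~\cite{MMN}, which is defined by the parenthesis matching of Greene and Kleitman~\cite{GK}.
To glue its cycles along a tree, an algorithm has to recognize one distinguished vertex on each cycle, and it cannot afford to walk around the cycle.
We use the fact that the rule defining the factor is a well-studied integrable system, the periodic box-ball system.
This system can be linearized~\cite{KTT,MIT}.
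We prove the version that we need from scratch, using the $10$-elimination of~\cite{YYT}, its comparison with $01$-elimination from~\cite{KNTW}, and coordinates similar to the slots of~\cite{FNRW}.

The gluing is new.
It uses a single family of 4-cycles, which extends the connectors of~\cite{MN} and, like them, is anchored at a fixed position.
It replaces the nine families used in~\cite{MMN} and also works for $n=2k+2$.
For odd graphs we use the cycle factor of~\cite{MSW} and the gluing cycles of~\cite{MNW}, which we arrange by a variant of the recursion in~\cite{MNW} that can be evaluated locally.

\subsection{Outline of this paper}
For $n\geq 2k+2$, we construct the Hamilton cycle in Section~\ref{sec:cycle} and give the algorithm in Section~\ref{sec:algo}.
Section~\ref{sec:odd} treats odd graphs, and Section~\ref{sec:johnson} treats generalized Johnson graphs.

\section{Proof of Theorem~\ref{thm:kneser} for $n\geq 2k+2$: the Hamilton cycle}\label{sec:cycle}

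Throughout this section and the next one, $d:=n-2k\geq 2$.

\subsection{Cycle factor construction and coordinates}

\subsubsection{Preliminaries}
We take $\Z/n\Z$ as the ground set and view a vertex as a bitstring $x=(x_i)_{i\in\Z}$ of period $n$ with $k$ ones per period.
Changing a bit means changing it in every period.
We also read bitstrings as lattice paths, with 1 as an up-step and 0 as a down-step.
A \emph{Dyck word} is a finite, possibly empty bitstring whose path ends at its initial level and never goes below it.

Match every 1 with the first later 0 that brings the path back to the level before this 1.
Two matched bits form a \emph{pair}.
In each period, $d$ zeros remain unmatched, and we call them \emph{holes}.
The maximal substrings without holes are Dyck words, called \emph{blocks}.
Conversely, whenever $x$ is written as a concatenation of Dyck words and further zeros, these further zeros are its holes.
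The \emph{depth} at a point of the path is the number of pairs that enclose the point.

A pair has \emph{height} 1 if it encloses no other pair.
Otherwise its height is one more than the largest height of a pair it encloses.
The \emph{tip} of a pair is the 0 that follows the last highest point of the path between its two bits.
An outermost pair together with everything it encloses is a \emph{tree}, and its first bit is the \emph{root}.
Let $H=H(x)$ be the largest height.
Trees of height $H$, and the blocks containing them, are \emph{tall}.
We write $m$ for the number of tall trees per period.

\subsubsection{Cycle factor construction}
Let $f(x)$ be obtained from $x$ by complementing all matched bits.
Then $x$ and $f(x)$ are disjoint.
Call a 0 \emph{final} if the path never returns to the level from which this 0 descends.
The holes of $x$ are exactly the final zeros of $f(x)$.
Hence $f$ is a permutation, and $f^{-1}$ complements all bits except the final zeros.
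A hole that directly follows a block of $x$ is matched in $f(x)$, so $f^2(x)\neq x$.
The orbits $C(x)=(x,f(x),f^2(x),\ldots)$ therefore form a cycle factor of $K(n,k)$.

\subsubsection{Pushing and raising}\label{sec:moves}
Let $B$ be a tall block of $x$, let $b$ be the position of the tip of its last tall tree, and let $a<b$ be the position of a root in $B$.
Let $y$ be obtained from $x$ by setting bit $a$ to 0 and bit $b$ to 1.
As $d\geq 2$, one period of $x$ has the form $B\,0\,B_1\,0\,Z$.
Here the two displayed zeros are holes, $B_1$ is a Dyck word, and $Z$ contains the other $d-2$ holes.
In the following formulas, the bits $a$ and $b$ are underlined.

If $a$ is the root of the last tall tree of $B$, we speak of a \emph{push}.
In this case
\begin{equation}\label{eq:push}
B=L\,\ul1\,U\,\ul0\,V,\qquad y=L\,\ul0\,(U\,\ul1\,V\,0\,B_1)\,0\,Z,
\end{equation}
where $L$ is a Dyck word, $U$ rises by $H-1$, and $V$ falls by $H-1$.
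Both $U$ and $V$ stay between their initial and final levels.
So $U1V0$ is a Dyck word of height $H$ with exactly one tall tree.
Thus a push preserves $H$ and $m$, and it moves one tall tree past the next hole.
If $m=1$, we write $P(x)$ for the result of the push.

Otherwise we speak of a \emph{raise}.
In this case
\begin{equation}\label{eq:raise}
B=L\,\ul1\,D\,0\,U\,\ul0\,V,\qquad y=L\,\ul0\,D\,0\,(U\,\ul1\,V\,0\,B_1\,0)\,Z,
\end{equation}
where $L$ and $D$ are Dyck words, $U$ rises by $H$, and $V$ falls by $H-1$, again staying between their initial and final levels.
The bracketed string is a Dyck word of height $H+1$, so $H(y)=H+1$.

In both cases we read off the following property.
\begin{equation}\label{eq:ab}
\text{Bit $a$ is a hole of $y$, and $b$ is the first step after $a$ with which $y$ reaches depth $H(y)$.}
\end{equation}

\subsubsection{Elimination}
Two adjacent bits form a \emph{double} if they are equal and a \emph{turn} otherwise.
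Number the doubles of $x$ consecutively by the integers, and let $x'_i$ be the common value of the bits of double $i$.
The string $x'$ arises from $x$ by shortening every run by one.
So it is obtained by deleting all substrings $10$, and also by deleting all substrings $01$.
By the first description, $x'$ has $d$ holes per period.
Its pairs are the pairs of $x$ of height at least 2, with their heights reduced by one.

Let $c_i$ be the number of turns between the doubles $i-1$ and $i$, and define $s_i\geq 0$ by
\begin{equation}\label{eq:s}
c_i=2s_i+[x'_{i-1}\neq x'_i].
\end{equation}
The string $x$ is determined up to translation by $x'$ and $s$.
Any sequence $s$ of non-negative integers with the same period as $x'$ can occur.

The \emph{lift} of bit $i$ of $x'$ is the first bit of double $i$ in $x$.
The first bit of a pair lifts to the first bit of the same pair.
Likewise, the tip of a pair lifts to its tip.
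Indeed, the tip in $x'$ closes a pair that in $x$ encloses a nonempty string $(10)^u$, and its lift is the last 0 of this string.

\begin{lemma}\label{lem:elim}
We have $H(f(x))=H(x)$, and the roots of the tall trees of $f(x)$ are at the tips of the tall trees of $x$.
If $H\geq 2$, then with a suitable numbering of the doubles the following holds.
\begin{itemize}
\item[(a)] $f(x)'=f(x')$, and $x$ and $f(x)$ have the same sequence $s$.
\item[(b)] If $m=1$, then $P(x)'=P(x')$, and $x$ and $P(x)$ have the same sequence $s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $y:=f(x)$.
Let $v_i$ be the positions that survive the deletion of all substrings $10$ from $x$, and write $v_i-v_{i-1}=1+2u_i$.
A hole is never followed by a matched 0, so the substrings $01$ of $y$ are located exactly where the substrings $10$ of $x$ are.
Hence the same positions survive the deletion of all substrings $01$ from $y$, and $y'=f(x')$.
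Double $i$ starts at $v_i-1+x'_i$ in $x$ and at $v_i-y'_i$ in $y$.
Thus $c_i=2u_i+x'_i-x'_{i-1}$ for $x$, and $c_i=2u_i-y'_i+y'_{i-1}$ for $y$.
This gives
\begin{equation}\label{eq:su}
s_i=u_i-[x'_{i-1}x'_i=10]
\end{equation}
for $x$, and $s_i=u_i-[y'_{i-1}y'_i=01]$ for $y$.
These values agree, by the same observation about $10$ and $01$ applied to $x'$.

The first sentence of the lemma now follows by induction on $H$.
If $H=1$, then $f$ is the translation by one position.
For the induction step, note that a tip $i$ of $x'$ has $x'_i=0$ and $y'_i=1$.
So its lifts in $x$ and in $y$ are both at position $v_i-1$.

(b) Let $a'$ and $b'$ be the root and the tip of the tall tree of $x'$.
At their lifts, the push changes $0\ul11$ into $0\ul01$ and $1\ul00$ into $1\ul10$.
So the doubles $a'$ and $b'$ change their values and move one position to the left, which proves $P(x)'=P(x')$.
The numbers $c_{a'}$ and $c_{b'}$ decrease by one, and $c_{a'+1}$ and $c_{b'+1}$ increase by one.
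Now $c_{a'}$ is odd because $x'_{a'-1}x'_{a'}=01$, and $c_{b'+1}$ is even because $x'_{b'}x'_{b'+1}=00$.
If $b'=a'+1$, the other two changes cancel.
If $b'>a'+1$, then $c_{a'+1}$ is even and $c_{b'}$ is odd.
In no case does $s_i=\lfloor c_i/2\rfloor$ change.
\end{proof}

\subsubsection{Coordinates}
A \emph{pointed string} $(x,\rho)$ is a vertex $x$ together with the position $\rho\in\Z$ of the root of a tall tree.
Put $x^0:=x$ and $x^j:=(x^{j-1})'$ for $1\leq j<H$.
We index each of these $x^j$ with $j\geq 1$ so that the distinguished root has index 0.
Let $s^j$ be the sequence~\eqref{eq:s} for the step from $x^{j-1}$ to $x^j$.
Let $w$ be the string $x^{H-1}$, also indexed from the distinguished root; it has no two adjacent ones.
The \emph{coordinates}
\[
(w,s^{H-1},\ldots,s^1,\rho)
\]
determine the pointed string.

The \emph{address} of a bit of $x^j$ is $(\lambda,\tau)$, where $\lambda$ is its signed distance from the distinguished root and $\tau$ is the signed number of turns in between.
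By~\eqref{eq:s}, the lift of a bit with address $(\lambda,\tau)$ has the address
\begin{equation}\label{eq:lift}
F_j(\lambda,\tau):=\big(\lambda+\tau+2\nu_j(\lambda),\ \tau+2\nu_j(\lambda)\big),
\end{equation}
where $\nu_j(\lambda):=s^j_1+\cdots+s^j_\lambda$ for $\lambda\geq 0$ and $\nu_j(\lambda):=-(s^j_{\lambda+1}+\cdots+s^j_0)$ for $\lambda<0$.

We apply~\eqref{eq:lift} to arbitrary vectors.
For $\xi\in\Z^2$, put $(\lambda_{H-1},\tau_{H-1}):=\xi$ and $(\lambda_{j-1},\tau_{j-1}):=F_j(\lambda_j,\tau_j)$.
We call $(\lambda_j,\tau_j)$ the \emph{vector of $\xi$ at level $j$}.
Define a map $\Theta_\xi$ on pointed strings by keeping $w$, replacing each $s^j$ by its translate $(s^j_{i+\lambda_j})_{i\in\Z}$, and replacing $\rho$ by $\rho+\lambda_0$.
The period of each $x^j$ depends only on $w$ and on the sums of the sequences over a period.
Hence the result is again a pointed string of $K(n,k)$.

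\begin{lemma}\label{lem:action}
The maps $\Theta_\xi$ form an action of $\Z^2$ with the following properties.
\begin{itemize}
\item[(a)] $\Theta_{(1,1)}$ replaces $x$ by $f(x)$, and it moves $\rho$ to the tip of the distinguished tree of $x$.
\item[(b)] If $m=1$, then $\Theta_{(1,0)}$ replaces $x$ by $P(x)$.
\item[(c)] If $w$ has least period $\ell$, with $\mu$ ones in this period, then $\Theta_{(\ell,2\mu)}$ keeps $x$ and moves $\rho$ to the next tall root that yields the same $w$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\nu_j(\lambda+\lambda')$ is the sum of $\nu_j(\lambda)$ and of $\nu_j(\lambda')$ computed for the sequence translated by $\lambda$.
By downward induction on $j$, the vectors at level $j$ therefore add under composition.
So we have an action.

(a) In $w$, the tip of the distinguished tree has address $(1,1)$.
Hence in $x^j$ it has address $(\lambda_j,\tau_j)$.
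By Lemma~\ref{lem:elim}, applying $f$ leaves all sequences unchanged, and the tip becomes the new root.
Renumbering from this root translates $s^j$ by $\lambda_j$.

(b) The push translates $w$ by one position, which settles the case $H=1$.
For $H\geq 2$, let $q$ be the first bit of the last pair of height $H-1$ in the tall tree.
By~\eqref{eq:push}, the tall tree of $P(x^j)$ has its root at $q$ for every $j\leq H-2$.
The tall tree of $x^{H-2}$ is $1(10)^{r+1}0$ with $r=s^{H-1}_1$.
So there $q$ has address $(1+2r,2r)=F_{H-1}(1,0)$.
We conclude as in~(a), using Lemma~\ref{lem:elim}(b).

(c) That next root has address $(\ell,2\mu)$ in $w$, and again we only renumber.
\end{proof}

\subsection{Gluing the cycles together}

\subsubsection{Connectors}
Call a vertex $x$ \emph{connectable} if position 0 lies in a tall block, strictly before the tip $b$ of the last tall tree of this block, and is not the last bit of a tree.
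Let $a$ be the root of the tree containing position 0, so that $a\leq 0<b$.
We write $\varphi(x)$ for the result of the push or raise defined by $a$ and $b$.
The \emph{connector} of $x$ is the sequence
\[
C_4(x):=\big(f^{-1}(x),\ x,\ f(y),\ y\big),\qquad y=\varphi(x).
\]

\begin{lemma}\label{lem:connect}
Every connector is a closed walk in $K(n,k)$.
The factor edges $\{f^{-1}(x),x\}$ and $\{\varphi(x),f(\varphi(x))\}$, taken over all connectable $x$, are pairwise distinct.
\end{lemma}

\begin{proof}
Let $y=\varphi(x)$.
Bit $b$ is a final zero of $x$, because it follows the last highest point of a tall block and all later blocks start at lower levels.
So $b\notin f^{-1}(x)$, and $y\subseteq x\cup\{b\}$ is disjoint from $f^{-1}(x)$.
By~\eqref{eq:ab} we have $a\notin f(y)$, so $x\subseteq y\cup\{a\}$ is disjoint from $f(y)$.
This proves the first claim.

For the second claim, we must show that $\varphi$ is injective and that $f(y)$ is never connectable.
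Position 0 lies in $\ul0\,U$ in~\eqref{eq:push} and in $\ul0\,D$ in~\eqref{eq:raise}.
Hence $a$ is the last hole of $y$ at or before position 0.
So $y$ determines $a$, then $b$ by~\eqref{eq:ab}, and therefore $x$.

Suppose that $f(y)$ is connectable, with positions $\tilde a\leq 0<\tilde b$.
Over the bits $\tilde a,\ldots,\tilde b-1$, the path of $f(y)$ rises by $H(f(y))=H(y)$ and ends at its maximum.
So none of these bits is a final zero.
Consequently they are all matched in $y$, and the path of $y$ falls by $H(y)$ along them.
It follows that $a<\tilde a$, and that $y$ has depth $H(y)$ just before bit $\tilde a$.
As $\tilde a\leq 0<b$, this contradicts~\eqref{eq:ab}.
\end{proof}

\subsubsection{Auxiliary graph}\label{sec:aux}
We now select one connectable vertex, the \emph{source}, on every cycle of the factor except one.
The auxiliary graph has the cycles as its nodes, and an arc from $C(x)$ to $C(\varphi(x))$ for every source $x$.

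For each nonzero sequence $s^j$, fix a \emph{normal form} $\hat s^j$.
This is a translate of $s^j$ with $\hat s^j_0>0$ that depends only on the translation class; a concrete choice is made in Section~\ref{sec:algo}.
Let $\pi_j$ be the least period of $s^j$.
Define the \emph{offset} $\theta_j\in\{0,\ldots,\pi_j-1\}$ by $s^j_i=\hat s^j_{i+\theta_j}$, and put $\theta_0:=\rho\bmod n$.

We will use two subgroups $\Gamma\leq\Z^2$, namely $\Z^2$ and $\Gamma_w:=\langle(1,1),(\ell,2\mu)\rangle$.
By Lemma~\ref{lem:action}(c), their orbits are closed under $\rho\mapsto\rho\pm n$.
The \emph{leader} of a $\Gamma$-orbit is its unique member with $-n<\rho\leq 0$ whose list of offsets, ordered by decreasing $j$, is lexicographically least.

\medskip\noindent\emph{Regular sources.}
Let $C$ be a cycle of the factor.
By Lemma~\ref{lem:action}(a), the pointed strings on $C$ all have the same $w$ up to translation.
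Consider those for which $w_0w_1w_2\cdots$ is lexicographically largest.
They form a single $\Gamma_w$-orbit by Lemma~\ref{lem:action}(a) and~(c).
In each of them, the number of holes between the distinguished tree and the next tall tree is as small as possible.
We denote this number by $\operatorname{gap}(C)$.

Start at the leader of this orbit, and apply $\Theta_{(1,1)}$ for as long as $\rho\leq 0$ remains true.
In the resulting string, position 0 lies in the distinguished tree, strictly before its tip.
So this vertex is connectable, and we call it the \emph{regular source} of $C$.
Its connector is a raise if $\operatorname{gap}(C)=0$, and a push otherwise.

\medskip\noindent\emph{Special sources.}
A vertex with $m=1$ has only one pointing modulo $n$.
So $\Z^2$ acts on these vertices, and we call its orbits \emph{classes}.
The vectors $(1,1)$ and $(1,0)$ generate $\Z^2$.
Hence every class is a union of cycles of the factor, and $P$ permutes these cycles cyclically.
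The vertices with $m=1$ for which all sequences $s^j$ vanish are the translates of $1^k0^{n-k}$.
They form one class, and we let $C_0$ be its cycle through $\{0,\ldots,k-1\}$.

Consider any other class.
Let $h$ be the largest index with $s^h\neq 0$, and let $z$ be the leader of the $\Z^2$-orbit.
The map $\Theta_{(1,0)}$ translates $s^h$ by one, so $z$ has $\theta_h=0$ and thus $s^h_0>0$.
Put $\xi:=(h+1-H,1)$.
The vector of $\xi$ is $(0,1)$ at level $h$ and $(1,1)$ at level $h-1$, and it has positive entries at all lower levels.
So $\Theta_\xi$ fixes $s^h$ and strictly increases $\rho$.
For $t\in\Z$, put $z_t:=\Theta_{t\xi}(z)$, and let $\rho_t$ be its distinguished position.

Each $z_t$ has $s^h_0>0$.
So in its string $x^{h-1}$, the distinguished root is immediately preceded by a tree $10$, whose root and tip have the addresses $(-2,-2)$ and $(-1,-1)$.
These are the vectors of $-2\xi$ and $-\xi$ at level $h-1$.
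By lifting, we see that the tall block of $z_t$ contains a tree to the left of the tall tree that has its root at $\rho_{t-2}$ and its tip at $\rho_{t-1}$.

Choose $t\geq 0$ with $\rho_t\leq 0<\rho_{t+1}$.
Then the vertex of $z_{t+2}$ is connectable, and its connector is a raise.
We call this vertex the \emph{special source} of the class.

\medskip
The cycle $C_0$ gets no source.
A cycle that contains a special source gets this vertex as its source.
Every other cycle gets its regular source.

\begin{lemma}\label{lem:tree}
The auxiliary graph is a spanning tree.
\end{lemma}

\begin{proof}
Every node other than $C_0$ has exactly one outgoing arc, so it suffices to show that following the arcs leads to $C_0$.
A raise increases $H$, and a push preserves $H$ and $m$.
As $H\leq k$, it is enough to rule out an infinite sequence of pushes.
If $m\geq 2$, then every push decreases $\operatorname{gap}(C)$, by~\eqref{eq:push}.
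If $m=1$, then the pushes run cyclically through the cycles of a class.
They therefore reach either $C_0$ or the cycle of the special source.
\end{proof}

By Lemma~\ref{lem:tree}, the connector of every source is a 4-cycle that shares one edge with each of two different cycles of the factor.
By Lemma~\ref{lem:connect}, no factor edge is used twice.
Take the symmetric difference of the factor with these 4-cycles, one after the other.
Each step merges two different cycles, so the result is a Hamilton cycle in $K(n,k)$.

For example, in $K(6,2)$ the sources are $03$, $02$ and $05$, and the Hamilton cycle is
\[
(01,34,12,05,23,15,04,35,24,03,14,25,13,02,45).
\]

\section{Proof of Theorem~\ref{thm:kneser} for $n\geq 2k+2$: the algorithm}\label{sec:algo}

The main task is to decide whether a given vertex is a source.
We do this entirely in coordinates.
Written out in full, the coordinates may have more than $\cO(n)$ entries.
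We therefore store only the nonzero sequences $s^j$, each as the sorted list of the indices in one period, with index $i$ repeated $s^j_i$ times.
Let $g$ be the number of nonzero sequences.

\begin{lemma}\label{lem:coord}
We have $g\leq\sqrt{2k}$.
The coordinates, normal forms, least periods and offsets of a pointed string can be computed in time $\cO(n)$.
\end{lemma}

\begin{proof}
Compute the matching and all heights with a stack, in one pass over the period starting at $\rho$.
The string $x^j$ consists of the holes and of the bits of pairs of height greater than $j$.
In particular, this gives $w$ and the periods of all $x^j$.

Call a pair of height $j$ \emph{free} unless it is the last pair of height $j$ inside a pair of height $j+1$.
By~\eqref{eq:su}, $s^j_i$ is the number of free pairs of height $j$ between the bits $i-1$ and $i$ of $x^j$.
A free pair of height $j$ starts a chain of $j$ nested pairs in which all other pairs are not free, and these chains partition the pairs.
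So the heights of the free pairs sum to $k$.
This gives $g(g+1)/2\leq k$.

In a second pass, keep for each height the number of bits of that height seen so far.
The index $i$ of a free pair of height $j<H$ is its distance from $\rho$ minus the first $j$ of these counters.
Computing it takes time $\cO(j)$, so all lists are obtained in time $\cO(n)$.

For each list, form the cyclic sequence of differences of consecutive entries.
Its lexicographically least rotation and its least period can be found in linear time~\cite{Boo,KMP}.
We define $\hat s^j$ as the translate that puts the entry at which this rotation starts at index 0.
This also yields $\pi_j$ and $\theta_j$.
\end{proof}

After this preprocessing, $\nu_j(\lambda)$ is obtained by one division by $\pi_j$, one binary search, and $\cO(1)$ further arithmetic operations.
A stretch of $r$ consecutive levels with $s^j=0$ maps $(\lambda,\tau)$ to $(\lambda+r\tau,\tau)$, so it can be handled in one step.

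\begin{lemma}\label{lem:leader}
For $\Gamma=\Z^2$ and for $\Gamma=\Gamma_w$, the offsets of the leader of the $\Gamma$-orbit of a given pointed string can be computed in time $\cO(n)$.
\end{lemma}

\begin{proof}
We process the levels in decreasing order.
We maintain a vector $e\in\Z^2$ and two generators of a subgroup $\Lambda\leq\Z^2$, with the following invariant.
The coset $e+\Lambda$ is the set of vectors, at the current level, of those elements of $\Gamma$ that lexicographically minimize the offsets at all higher levels.
Initially $e=0$ and $\Lambda=\Gamma$.
On a stretch of levels with $s^j=0$, we simply apply the linear map given above.

Let $s^j\neq 0$.
A vector $(\lambda,\tau)$ changes the offset to $\theta_j+\lambda\bmod\pi_j$.
Let $c$ be the greatest common divisor of $\pi_j$ and the first entries of the two generators.
The least attainable offset is $\theta_j$ plus the first entry of $e$, reduced modulo $c$.
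We run the extended Euclidean algorithm on residues modulo $\pi_j$ to do two things.
First, we add to $e$ a combination of the generators so that $e$ attains this offset.
Second, we find two generators of $\Lambda':=\{(\lambda,\tau)\in\Lambda:\pi_j\mid\lambda\}$.
In both cases, coefficients of absolute value at most $\pi_j\leq n$ suffice.

The optimal vectors now form the coset $e+\Lambda'$.
The map $F_j$ is linear on $\Lambda'$, and $F_j(e+l)=F_j(e)+F_j(l)$ for all $l\in\Lambda'$.
So applying $F_j$ to $e$ and to the two new generators restores the invariant.
At level 0 we minimize $\theta_0$ in the same way, with modulus $n$.

There are $\cO(g)$ steps.
Each of them multiplies the largest absolute value of our six integers by at most $n^{\cO(1)}$, so these integers occupy $\cO(g)$ words.
A step performs $\cO(1)$ additions of such integers, and $\cO(1)$ multiplications or divisions of them by numbers of $\cO(1)$ words.
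Each such operation takes time $\cO(g)$.
The Euclidean algorithm and the binary searches add $\cO(\log n)$ per step.
The total time is $\cO(g^2+g\log n)=\cO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser} for $n\geq 2k+2$]
Both kinds of sources are obtained from a leader by finding the largest $t\geq 0$ such that $\Theta_{t\xi}$ leaves $\rho\leq 0$, where $\xi=(1,1)$ or $\xi=(h+1-H,1)$.
As $\rho$ increases strictly, we have $t<n$, and $t$ can be found by binary search.
The vectors of a single application of $\Theta_\xi$ have entries at most $n$ in absolute value.
Indeed, up to sign they are addresses of bits within one period of the root; at the levels $j\geq h$ in the second case they equal $(h-j,1)$.
So each evaluation of $\Theta_{t\xi}$ involves only numbers of size $\cO(n^2)$ and takes time $\cO(g\log n)$.
The whole search takes time $\cO(g\log^2n)=\cO(n)$.

Now let $x$ be a connectable vertex.
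Find the lexicographically largest rotation of $w$ by~\cite{Boo}, and compute the coordinates of the regular source of $C(x)$.
If $m=1$, also compute those of the special source of the class of $x$, or of $\{0,\ldots,k-1\}$ if all sequences vanish.
Comparing $\Gamma_w$-leaders tells us whether this vertex lies on $C(x)$.
We now know the coordinates of the source of $C(x)$, or we know that $C(x)=C_0$.

It remains to compare these coordinates, with $\rho$ taken modulo $n$, with those of $x$.
If $m=1$, we point $x$ at its only tall tree.
If $m\geq 2$, we point $x$ at the tall tree containing position 0; if there is no such tree, then $x$ is not a source.
By Lemmas~\ref{lem:coord} and~\ref{lem:leader}, we have thus decided in time $\cO(n)$ whether $x$ is a source.

A factor edge $\{v,f(v)\}$ is missing from the Hamilton cycle exactly if $f(v)$ is a source or $v=\varphi(x)$ for a source $x$.
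In the second case, the only candidate for $x$ is read off from $v$ as in the proof of Lemma~\ref{lem:connect}.
We then check that it is a source and that $\varphi(x)=v$.
If the edge is missing, the corresponding connector provides the replacement edges at both of its ends.
Applying this test to the two factor edges at a given vertex yields its two neighbors in time $\cO(n)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:kneser} and~\ref{thm:odd} for odd graphs}\label{sec:odd}

The graph $K(3,1)$ is a triangle, so we assume that $k\geq 3$.
Odd graphs have no 4-cycles, and we need a different factor.
In this section, bitstrings are finite and indexed from 1.
We write $D_j$ for the set of Dyck words of length $2j$, $\ol z$ for the complement of $z$, and $z^*$ for the reverse of $\ol z$.

\subsection{Cycle factor construction}
Let $G_k$ be the graph on the bitstrings of length $2k$ with $k$ or $k+1$ ones, in which two strings are adjacent if they differ in one bit.
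Map $z$ to $z0$ if it has $k$ ones, and to $\ol z1$ otherwise.
This identifies $G_k$ with a spanning subgraph of $K(2k+1,k)$.
Define the \emph{label} of an edge of the odd graph as the element missing from both of its ends.
The label of an edge of $G_k$ is the position in which its ends differ.
If $z$ has $k$ ones, then $z$ and $\ol z$ are also adjacent in the odd graph, by an edge with label $2k+1$.

For every Dyck word $t$ we define a path $Q(t)=(W_0(t),\ldots,W_{|t|}(t))$.
For the empty word $\varepsilon$, put $W_0(\varepsilon):=\varepsilon$.
For $t=1u0v$ with Dyck words $u$ and $v$, put
\begin{equation}\label{eq:W}
\begin{aligned}
W_0(t)&:=1\,W_0(u)^*\,0\,W_0(v),\\
W_{1+i}(t)&:=1\,W_i(u)^*\,1\,W_0(v)&&(0\leq i\leq|u|),\\
W_{|u|+2+i}(t)&:=0\,W_{|u|}(u)^*\,1\,W_i(v)&&(0\leq i\leq|v|).
\end{aligned}
\end{equation}
By induction, $W_0$ permutes each $D_j$, and $Q(t)$ is a path in $G_{|t|/2}$ from $W_0(t)$ to its complement.
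Moreover, for Dyck words $p$ and $v$, the path $Q(pv)$ consists of the strings $W_i(p)W_0(v)$ followed by the strings $\ol{W_0(p)}\,W_i(v)$.

We associate the $i$th edge of $Q(t)$, and its label, with the $i$th bit of $t$.
By~\eqref{eq:W}, the sequence of labels satisfies
\begin{equation}\label{eq:labels}
\sigma(1u0v)=\big(|u|+2,\ \ |u|+2-\sigma(u),\ \ 1,\ \ |u|+2+\sigma(v)\big),
\end{equation}
so it can be computed in linear time.
Closing each path $Q(t)$, $t\in D_k$, by an edge with label $2k+1$ gives a cycle.
Up to the indexing by $t$, these are the cycles of~\cite{MSW}.
They form a factor by the next lemma.

\begin{lemma}\label{lem:decode}
Every vertex of $G_k$ equals $W_i(t)$ for exactly one pair $(t,i)$, and this pair can be computed in time $\cO(k)$.
\end{lemma}

\begin{proof}
If the first $i$ bits of $t$ form a Dyck word $p$, and $t=pv$, then $W_i(t)=\ol{W_0(p)}\,W_0(v)$.
Otherwise $t=p1u0v$ with Dyck words $p,u,v$ and $i=|p|+1+j$ for some $0\leq j\leq|u|$.
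In that case $W_i(t)=\ol{W_0(p)}\,1\,W_j(u)^*\,1\,W_0(v)$.
By induction, it suffices to show that every vertex $z$ of $G_k$ has exactly one representation of the form $\ol AD$ or $\ol A\,1\,\tilde z\,1\,D$, where $A$ and $D$ are Dyck words and $\tilde z^*$ is a vertex of a smaller graph $G_{k'}$.

Let the path of $z$ start at level 0, so that it ends at level 0 or 2.
Consider the first step that reaches level 1 and the last step that starts below the final level.
If both exist and come in this order, then they must be the two displayed ones of the second form.
The part $\tilde z$ between them falls by 2 or by 0, as required.
Otherwise the path ends at level 0 and never visits level $-1$ after level 1, so $z$ has the first form, in a unique way.

The two steps are found by scanning $z$ from both ends.
We then continue with $\tilde z^*$, reversing and complementing on the fly, so that every bit is scanned $\cO(1)$ times.
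Finally, $W_0$ is inverted in linear time by its recursion, using a table of the matched pairs.
\end{proof}

\subsection{Gluing the cycles together}
A \emph{tuple} is a set of Dyck words of equal length, each with one marked bit, such that the edges associated with the marked bits are every second edge of a cycle.
We call this cycle the \emph{gluing cycle} of the tuple.
We use the following tuples from~\cite{MNW}, rewritten in our indexing.
Marked bits are underlined, and $w$ is any Dyck word.
Each gluing cycle is listed as the sequence of its marked edges, which can be checked from~\eqref{eq:W}.
\begin{align*}
\alpha(w)&=\{1110\ul0w0,\ 1\ul10w010,\ \ul11010w0\},\\*
&\qquad(100101,100111\mid 100110,110110\mid 110100,110101)\quad\text{for }w=\varepsilon;\\
\beta&=\{\ul111000,\ 1011\ul00,\ 1\ul01010\},\\*
&\qquad(111000,111001\mid 011001,011011\mid 011010,111010);\\
\gamma&=\{1\ul1001100,\ \ul11100100,\ 1110\ul1000\},\\*
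&\qquad(10011100,11011100\mid 11011000,11011001\mid 10011001,10011101);\\
\delta&=\{\ul111000,\ 11\ul0100,\ 10110\ul0,\ 1\ul01010\},\\*
&\qquad(111000,111001\mid 110001,110011\mid 010011,011011\mid 011010,111010).
\end{align*}
The gluing cycle of $\alpha(w)$ arises from that of $\alpha(\varepsilon)$ by inserting $W_0(w)^*$ after the first bit of all six strings.

If $\tau$ is a tuple and $p$ is a Dyck word, then $p\tau$, $\tau p$ and $1\tau0$, formed word by word, are tuples as well.
Their gluing cycles are the images of that of $\tau$ under the maps $z\mapsto\ol{W_0(p)}\,z$, $z\mapsto z\,W_0(p)$ and $z\mapsto 1z^*1$, respectively.
From now on we consider only tuples obtained from $\alpha(w),\beta,\gamma,\delta$ by these operations.

A marked word belongs to at most one such tuple, except that $\beta$ and $\delta$ in the same surroundings share two marked words.
To see this, note that the eleven different marked words above show the following mutually exclusive patterns around the mark:
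\begin{gather*}
\ul11010,\quad \ul111000,\quad \ul111001,\quad 0\ul10,\quad 1\ul10w010,\quad 1\ul10011,\\
1110\ul0,\quad 0110\ul0,\quad 1\ul00,\quad 1\ul0101,\quad 1\ul0100.
\end{gather*}
In the fifth pattern, $w$ is determined by the matching.

A family of tuples is a \emph{forest} or a \emph{tree} on a set of words if the incidence graph between the tuples and these words is a forest or a tree, respectively.
Two tuples in a forest share at most one word, so they never share a marked edge.
Hence, if we have a tree on $D_k$, then the symmetric difference of the factor with its gluing cycles is a Hamilton cycle.

Put $T_1:=S_2:=\emptyset$ and $S_3:=\{\delta\}$, and define
\begin{align*}
T_j&:=10\,S_{j-1}\ \cup\ R_j\ \cup\ \{\beta(10)^{j-3}\}&&(j\geq 3),\\
S_j&:=10\,T_{j-1}\ \cup\ R_j&&(j\geq 4),\\
R_j&:=1100\,T_{j-2}\ \cup\ \bigcup_{i=2}^{j-1}\ \bigcup_{v\in D_{j-1-i}}\big(1S_i0v\ \cup\ \{\alpha((10)^{i-2})\,v\}\big)&&(j=3\text{ or }j\geq 5),\\
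R_4&:=\{\alpha(\varepsilon)10,\ \alpha(10),\ 1\beta0,\ \gamma\}.
\end{align*}

\begin{lemma}\label{lem:hypertree}
Whenever they are defined, $T_j$ is a tree on $D_j$, and $R_j$ is a tree on the words of $D_j$ that start with $11$.
Furthermore, $S_j$ is a forest on $D_j$ with two components, one containing $(10)^j$ and the other containing $1100(10)^{j-2}$.
\end{lemma}

\begin{proof}
We use induction on $j$.
The claims about $T_1$, $S_2$ and $S_3$ are immediate.
In $R_4$, each tuple after the first shares exactly one word with the union of the earlier ones.
So $R_4$ is a tree on nine words, which are all the words of $D_4$ starting with $11$.

For the other $R_j$, sort the words $1u0v$ by $i=|u|/2\geq 1$.
On the words with $i=1$ we have the tree $1100\,T_{j-2}$.
For $i\geq 2$ and fixed $v$, the forest $1S_i0v$ has two components.
The tuple $\alpha((10)^{i-2})v$ attaches both of them to the word $1(10)^{i-1}010v$, which has a smaller value of $i$.
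So $R_j$ is a tree.

For $j\geq 4$, the two components of $S_j$ are $10\,T_{j-1}$ and $R_j$.
In $T_j$, the tuple $\beta(10)^{j-3}$ joins $R_j$ to the two components of $10\,S_{j-1}$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We follow the Hamilton cycle given by $T_k$.
Call a pair \emph{large} if it encloses at least two other pairs.
A 0 closes a large pair if and only if it is preceded by a 0 and does not end a substring $1100$.
For the current vertex $W_i(t)$, we store the index $i$, the direction of travel, and the following data:
\begin{itemize}
\item the word $t$, as an array;
\item a sorted doubly linked list of the positions of the doubles of $t$, with a pointer to the entry nearest to $i$;
\item a sorted linked list of the positions at which large pairs close;
\item a cyclic doubly linked list of the labels $\sigma(t),2k+1$, with a pointer to the current place, in which the labels of matched bits of $t$ point to each other.
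\end{itemize}
These data have size $\cO(k)$ and can be set up in time $\cO(k)$.
We show that in constant time one can test whether the next factor edge is marked in a tuple of $T_k$, and if so, switch to the next word on the gluing cycle.

\emph{The test.}
Unrolling the recursion along $t$ yields a nested sequence of substrings, called \emph{windows}, each of type $T$ or $S$.
The first window is $t$, with type $T$.
A window of length at most 8 is the last one.
A longer window is followed by another one according to these rules:
\begin{itemize}
\item $10v$ is followed by $v$, with the opposite type;
\item $1100v$ is followed by $v$, with type $T$;
\item $1u0v$ with $|u|\geq 4$ is followed by $u$, with type $S$.
\end{itemize}
The tuples of $T_k$ containing $t$ come from two places.
Each longer window contributes the tuples $\alpha((10)^r)v$ that contain it, and if it has type $T$, also the tuple $\beta(10)^r$ if that contains it.
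The last window contributes the tuples containing it in one of the fixed families $T_3,T_4,S_2,S_3,S_4$.
In all cases the mark is among the first eight bits of the window.
So we only have to examine windows that begin within distance 8 of $i$.

Call a position a \emph{start} if it holds a 1 that is not the second bit of a substring $1100$, and no large pair closes before it.
By the three rules, the windows are the longest Dyck words beginning at the starts, taken from left to right up to the first one of length at most 8.
Such a Dyck word is followed by the end of $t$ or by the closing bit of a large pair.
Thus all later starts lie inside the last window.
Whether a window begins at a position $p$, and whether it is the last one, therefore depends only on $\cO(1)$ bits around $p$ and on the first position at which a large pair closes.

The type of the window is determined by the maximal string $(10)^r$ in front of $p$.
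It is $T$ if this string is preceded by $1100$ or by nothing, and $S$ if it is preceded by a 1, in both cases reversed $r$ times.
Finally, a longer window belongs to one of the listed tuples exactly if it shows a fixed pattern interrupted by a single string $(10)^r$.
The ends of all these alternating strings are among the $\cO(1)$ doubles nearest to $i$.
So the test takes constant time.

\emph{The step.}
If the next edge is not marked, we report its label and move the pointers.
Otherwise we leave along the other edge of the gluing cycle, and we arrive at an end of the marked edge of another word $t'$ of the tuple.
From there we continue in the direction away from that edge.

Every tuple $\alpha(w)$ that we use has $w=(10)^r$.
Hence the arrays $t$ and $t'$ differ in only $\cO(1)$ positions, located near $i$ or near the end of $w$, and $i$ changes by $\cO(1)$.
The list of doubles changes only near its pointer.
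The list of closing positions changes only among its first $\cO(1)$ entries, as no large pair closes before the window.

By~\eqref{eq:labels}, all bits other than the six or eight bits of the basic pattern $\alpha$, $\beta$, $\gamma$ or $\delta$ keep their labels, their order and their partners.
This includes the bits of $w$.
The labels of the pattern bits are rearranged according to a fixed table, and the label to be reported is one of them.
We reach them in $\cO(1)$ steps from the current label, using a partner pointer to jump over $w$.
So all data can be updated in constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser} for $n=2k+1$]
Given a vertex, compute $(t,i)$ by Lemma~\ref{lem:decode}.
Set up the data above, and take one step in each direction.
The two reported labels determine the two neighbors.
\end{proof}

\section{Generalizing the algorithm to the graphs $J(n,k,s)$}\label{sec:johnson}

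We use an explicit form of the induction of Chen and Lih~\cite{CL}, which was also applied in~\cite{MMN}.

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
An ordered edge $(u,v)$ of $J(n,k,s)$ partitions the ground set into $I=u\cap v$, $A=u\setminus v$, $B=v\setminus u$ and the remainder $O$.
These sets have sizes $s,m,m,r$, where $m:=k-s\geq 1$ and $r:=n-2k+s$.
Our assumptions say that $(s,r)\neq(0,0)$ and that $(s,m,r)$ is neither $(0,2,1)$ nor $(1,2,0)$.
We recursively define a Hamilton path from $u$ to $v$, which the edge $\{u,v\}$ closes to a cycle.

The base cases are $s=0$, $r=0$, and $(s,m,r)=(1,2,1)$.
In the first two, the graph is a Kneser graph, after taking complements if $r=0$, and we use the cycle from Theorem~\ref{thm:kneser}.
In the third, the graph is $J(6,3,1)$.
Here let $p$ run through the sets $12,34,15,23,45,13,24,35,14,25$.
Listing first all sets $p\cup\{6\}$ and then all sets $\{1,\ldots,5\}\setminus p$ gives a Hamilton cycle.
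In each base case, we permute the ground set so that a fixed edge of the cycle becomes $(u,v)$, and we delete this edge.

In all other cases, choose $i\in I$, $a\in A$, $b\in B$ and $o\in O$, and put
\[
u':=(v\setminus\{i,b\})\cup\{a,o\},\qquad v':=(u\setminus\{a\})\cup\{o\}.
\]
Then $(u,u')$, $(u',v')$ and $(v',v)$ are edges.
The sets containing $a$ induce a graph with parameters $(s-1,m,r)$, which contains the edge $(u,u')$.
The sets avoiding $a$ induce a graph with parameters $(s,m,r-1)$, which contains the edge $(v',v)$.
Neither graph is excluded, because the Petersen graph could only arise from $(1,2,1)$.
We concatenate the path from $u$ to $u'$ in the first graph with the path from $v'$ to $v$ in the second.

Store $I,A,B,O$ as stacks, and always choose their top elements.
The partition for either subproblem then arises by $\cO(1)$ stack operations.
Given a vertex $x$, we descend through the recursion according to whether $a\in x$, and we reach a base case in time $\cO(n)$.
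There we compute the permutation and the neighbors of $x$ in time $\cO(n)$.

If $x$ is the last vertex of its base path, then its successor is the vertex $v'$ of the last step at which the descent entered the first graph.
If there is no such step, the successor is the initial vertex $u$.
This vertex is found by a second descent.
The case that $x$ is the first vertex of its base path is symmetric.
\end{proof}

\end{document}
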